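\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsfonts,mathrsfs}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\def\cW{{\mathcal W}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Pseudoconvexity of a Higher-Dimensional Worm Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Krantz, Peloso and Stoppato that
provides smoothly bounded, pseudoconvex worm domains in $\bbC^3$. By taking a
root and passing to tangent lines, we reduce pseudoconvexity to the triangle
inequality. The resulting conditions on the two large parameters of the
construction are explicit and independent of each other.
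\end{abstract}

\maketitle

\section{Introduction}

The worm domain of Diederich and Forn{\ae}ss~\cite{DF} is a smoothly bounded,
pseudoconvex domain in $\bbC^2$ whose closure has no Stein neighborhood basis.
Its slices $z_2=\mathrm{const}$ are disks whose centers $e^{i\log|z_2|^2}$
travel along the unit circle. Their radius equals $1$ over an annulus, and
outside that annulus a \emph{cap function} shrinks them to points.
Barrett~\cite{Ba} showed that the Bergman projection of the worm does not
preserve Sobolev spaces of high order, and Christ~\cite{Ch} showed that it is
not globally regular. An account of the subject can be found in~\cite{KP}.

The construction has been extended to $\bbC^n$ in~\cite{BS}, to Riemann
surfaces in~\cite{ADF} and to Stein manifolds in~\cite{CD}. Krantz, Peloso and
Stoppato~\cite{KPS} introduced a worm $\cW_\eta\subset\bbC^3$ whose boundary
contains a product of two annuli. Its cap function is a sum
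$\eta=\eta_++\eta_-$, which depends on two parameters $c_+,c_->0$. Their main
result~\cite[Theorem 3.11]{KPS} states that $\cW_\eta$ is a smoothly bounded
domain lying between two truncated worms, and that it is pseudoconvex if $c_+$
is large and $c_-$ is large in terms of $c_+$. The proof estimates the
determinant of a complex Hessian matrix. Since the determinant is not additive,
it takes one computation for $\eta_+$, one for $\eta_-$, and a third for the
mixed terms, which ties $c_-$ to $c_+$.

Here we prove the same theorem, for the same domains, without any of these
computations. What has to be shown is that $|g|^2\eta$ is plurisubharmonic,
where $g$ is a local branch of $(z_2z_3)^{-i}$. This property is preserved by
sums, so $\eta_+$ and $\eta_-$ can be treated one at a time. It is also
preserved by powers, so we may take an $N$th root, which makes the weight
$|g|^2$ almost constant. When $c_\pm$ is large, the root of $\eta_\pm$ is still
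a convex function of $|z_2|^{\pm2}+|z_3|^{\pm2}$, and we may replace it by its
tangent lines. What remains is a difference of two squared norms, which is
handled by the triangle inequality.

Multiplying the defining function by a weight such as $|g|^2$ is the classical
device for the two-dimensional worm. It is used in~\cite{KPS}, and the product
is treated term by term in~\cite[Proposition 9]{ADF} and in~\cite{CD}. The
earlier result closest to our Lemma~\ref{lem:weight} is due to Calamai and
Dall'Ara~\cite[Lemma 3]{CD}: if $v$ is pluriharmonic and $d$ is strictly
plurisubharmonic, then $e^{v-1/d}$ is plurisubharmonic where $d$ is positive and
small, on any given relatively compact open set. They expand the complex Hessian
of this flat function and balance its terms, which carry different powers of
$1/d$. They apply the lemma to other domains, but their estimate could be
adapted to $\eta_\pm$ by tracking how its constants depend on $d$. The passage
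to roots and tangent lines makes such an expansion unnecessary: we need only the
convexity of the flat function in one real variable.

Section~\ref{sec:construction} defines $\cW_\eta$ and derives both its
smoothness and its connectedness from one inequality.

Section~\ref{sec:pseudoconvex} proves the lemma on weights and then the main
result, Theorem~\ref{thm:main}. No result of the papers cited above is used in
the proofs.

\section{Basic construction}\label{sec:construction}

Throughout, we fix $\mu>0$, $A_\pm>B_\pm\geq\sqrt{2e^\mu}$ and $c_\pm>0$. We
write $\bbC^*:=\bbC\setminus\{0\}$ and, for
$z\in\bbC\times\bbC^*\times\bbC^*$,
\[
t(z):=(\log|z_2|^2,\log|z_3|^2)\,,\qquad L:=\log|z_2z_3|^2\,.
\]
If $f$ is a function of $t=(t_2,t_3)\in\bbR^2$, then $f^\circ(z):=f(t(z))$.
The following are the domains of~\cite{KPS}.

\begin{definition}\label{def:worm}
Let $\sigma_\pm(t):=e^{\pm t_2}+e^{\pm t_3}$ and
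\[
h_\pm(x):=\begin{cases}
0&\text{if }x\leq B_\pm^2\,,\\[2pt]
\exp\left(\dfrac{c_\pm}{A_\pm^2-B_\pm^2}-\dfrac{c_\pm}{x-B_\pm^2}\right)
&\text{if }x>B_\pm^2\,.
\end{cases}
\]
Set $\eta_\pm:=h_\pm\circ\sigma_\pm$ and $\eta:=\eta_++\eta_-$. The \emph{worm}
$\cW_\eta$ is the subset of $\bbC\times\bbC^*\times\bbC^*$ where
\[
\rho(z):=|z_1-e^{iL}|^2-1+\eta^\circ(z)
=|z_1|^2-2\Re(z_1e^{-iL})+\eta^\circ(z)
\]
is negative. For $\nu>0$, the \emph{truncated worm} $\cW'_\nu$ is the subset
where $|z_1-e^{iL}|<1$ and $t(z)\in(-\nu,\nu)^2$.
\end{definition}

The function $h_\pm$ is smooth on $\bbR$, has positive derivative on
$(B_\pm^2,+\infty)$, and takes the value $1$ at $A_\pm^2$. Hence $\rho$ is
smooth, and
\begin{equation}\label{eq:base}
\eta(t)\leq1\quad\Longrightarrow\quad
\sigma_+(t)\leq A_+^2\ \text{ and }\ \sigma_-(t)\leq A_-^2\,.
\end{equation}

\begin{proposition}\label{prop:smooth}
The set $\cW_\eta$ is a smoothly bounded domain with defining function $\rho$,
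and $\cW'_\mu\subset\cW_\eta\subset\cW'_{\mu'}$ whenever
$\mu'\geq\max\{2\log A_+,2\log A_-\}$.
\end{proposition}

\begin{proof}
On $(-\mu,\mu)^2$ we have $\sigma_\pm<2e^\mu\leq B_\pm^2$, so $\eta=0$. This
gives the first inclusion. If $\eta(t)\leq1$, then $e^{\pm t_j}<A_\pm^2$
by~\eqref{eq:base}. This gives the second inclusion, and shows that $\cW_\eta$
is relatively compact in $\bbC\times\bbC^*\times\bbC^*$.

Where $\eta_\pm(t)>0$, the convexity of $\sigma_\pm$ yields
\[
t\cdot\nabla\sigma_\pm(t)\geq\sigma_\pm(t)-\sigma_\pm(0)>B_\pm^2-2>0\,,
\]
while $\nabla\eta_\pm=0$ where $\eta_\pm=0$. Thus $t\cdot\nabla\eta(t)\geq0$,
with strict inequality where $\eta(t)>0$.

It follows that $\{\eta<1\}$ is star-shaped about the origin. So $\cW_\eta$,
which is homeomorphic to the product of this set, a torus and a disk, is
connected. It also follows that $d\rho\neq0$ wherever $\rho=0$. Indeed, if
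$z_1\neq e^{iL}$, then $\partial\rho/\partial\bar z_1=z_1-e^{iL}\neq0$. If
$z_1=e^{iL}$, then $\eta^\circ(z)=1$ and $d\rho=d\eta^\circ$ at $z$, which is
nonzero because $z\mapsto t(z)$ is a submersion.
\end{proof}

\section{Study of pseudoconvexity}\label{sec:pseudoconvex}

We use the following textbook facts, see~\cite[\S1.6 and \S2.6]{Ho}.
Plurisubharmonicity is preserved by holomorphic changes of variables and by
linear combinations with nonnegative coefficients. If $u\geq0$ is
plurisubharmonic, so is $u^N$ for every real $N\geq1$. A supremum of
plurisubharmonic functions is plurisubharmonic if it is finite and continuous.
Finally, a smoothly bounded domain with a plurisubharmonic local defining
function near each boundary point satisfies the Levi condition, and so is
pseudoconvex.

We start from the usual local defining function of a worm.

\begin{remark}\label{rmk:local}
Let $\lambda$ be a local holomorphic branch of $\log(z_2z_3)$, and set
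$g:=e^{-i\lambda}$. Since $2\Re\lambda=L$, we have $g^2=|g|^2e^{-iL}$. Therefore
\begin{equation}\label{eq:local}
|g|^2\rho=|gz_1|^2-2\Re(g^2z_1)+|g|^2\eta_+^\circ+|g|^2\eta_-^\circ\,.
\end{equation}
On the right-hand side, the first term is plurisubharmonic and the second is
pluriharmonic.
\end{remark}

The next lemma will take care of the other two terms. We denote by
$|\partial G|$ the Euclidean norm of the vector with components
$\partial G/\partial w_j$.

\begin{lemma}\label{lem:weight}
Let $G$ be holomorphic on an open subset $U$ of the ball
$\{w\in\bbC^n:|w|<R\}$, and assume that $2R\,|\partial G|\leq|G|$. If
$\phi:[0,R^2)\to[0,+\infty)$ is smooth, nondecreasing and convex, then
$|G|^2\phi(|w|^2)$ is plurisubharmonic on $U$.
\end{lemma}

\begin{proof}
Let $u:=|Gw|^2-R^2|G|^2$. For $X\in\bbC^n$, write
$XG:=\sum_jX_j\,\partial G/\partial w_j$, so that $|G||X|\geq2R\,|XG|$. Since
$Gw$ and $G$ are holomorphic, the complex Hessian of $u$ in the direction $X$ is
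$|GX+(XG)w|^2-R^2|XG|^2$. By the triangle inequality,
\[
|GX+(XG)w|\geq|G||X|-R\,|XG|\geq R\,|XG|\,,
\]
so $u$ is plurisubharmonic.

The tangent line to $\phi$ at $x_0\in[0,R^2)$ is $x\mapsto a(x-R^2)+b$, where
$a=\phi'(x_0)\geq0$ and $b=\phi(x_0)+a(R^2-x_0)\geq0$. As $\phi$ is the supremum
of its tangent lines, the continuous function $|G|^2\phi(|w|^2)$ is the supremum
of the plurisubharmonic functions $au+b|G|^2$.
\end{proof}

We can now prove the theorem of Krantz, Peloso and Stoppato, with explicit
constants.

\begin{theorem}\label{thm:main}
Let $\mu>0$, $A_\pm>B_\pm\geq\sqrt{2e^\mu}$ and $c_\pm>0$, and let $\eta$ be as
in Definition~\ref{def:worm}. Then $\cW_\eta$ is a smoothly bounded domain, and
$\cW'_\mu\subset\cW_\eta\subset\cW'_{\mu'}$ for every
$\mu'\geq\max\{2\log A_+,2\log A_-\}$. If
\begin{equation}\label{eq:threshold}
c_+>4A_+A_-(A_+^2-B_+^2)\qquad\text{and}\qquad c_->4A_+A_-(A_-^2-B_-^2)\,,
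\end{equation}
then $\cW_\eta$ has a plurisubharmonic local defining function near each
boundary point. In particular, it is pseudoconvex.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:smooth}.
Assuming~\eqref{eq:threshold}, choose $R_\pm>A_\pm$ so close to $A_\pm$ that
\[
c_\pm\geq2N(R_\pm^2-B_\pm^2)\,,\qquad\text{where }N:=2R_+R_->1\,.
\]
The root $\phi_\pm:=h_\pm^{1/N}$ is obtained from $h_\pm$ by replacing $c_\pm$
with $k:=c_\pm/N$, so it is smooth and nondecreasing. It is convex on
$[0,R_\pm^2)$, because it vanishes on $[0,B_\pm^2]$ and
\[
(e^{-k/y})''=k(k-2y)\,y^{-4}e^{-k/y}\geq0
\qquad\text{for }0<y\leq R_\pm^2-B_\pm^2\leq k/2\,.
\]

Fix $p\in\partial\cW_\eta$. By~\eqref{eq:base}, the point $(p_2,p_3)$ has a
neighborhood in $\bbC^*\times\bbC^*$ on which $\sigma_+^\circ<R_+^2$ and
$\sigma_-^\circ<R_-^2$, and on which the functions $\lambda,g$ of
Remark~\ref{rmk:local} are defined. Set $G:=e^{-i\lambda/N}$. For either sign,
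use the holomorphic coordinates $w=(w_2,w_3):=(z_2^{\pm1},z_3^{\pm1})$ on this
neighborhood. Then $|w|^2=\sigma_\pm^\circ<R_\pm^2$ and
$\partial\lambda/\partial w_j=\pm1/w_j$, whence
\[
\frac{|\partial G|}{|G|}=\frac{\sqrt{|w_2|^{-2}+|w_3|^{-2}}}{N}
=\frac{\sqrt{\sigma_\mp^\circ}}{N}<\frac{R_\mp}{N}=\frac1{2R_\pm}\,.
\]
By Lemma~\ref{lem:weight}, the nonnegative function $|G|^2\phi_\pm(|w|^2)$ is
plurisubharmonic. So is its $N$th power, which is $|g|^2\eta_\pm^\circ$.
By~\eqref{eq:local}, the local defining function $|g|^2\rho$ is plurisubharmonic
near $p$.
\end{proof}

The statement in~\cite[Theorem 3.11]{KPS} asks for constants $C_+\geq A_+^2$ and
$C_-=C_-(c_+)\geq A_-^2$ such that $\cW_\eta$ is pseudoconvex whenever $c_+>C_+$
and $c_->C_-$. By Theorem~\ref{thm:main}, one may take
\[
C_\pm:=\max\big\{A_\pm^2,\ 4A_+A_-(A_\pm^2-B_\pm^2)\big\}\,,
\]
and then $C_-$ does not depend on $c_+$.

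\section{Closing remarks}

The class $\mathscr{C}_\mu$ studied in~\cite{KPS} requires of $\eta$, besides
the smoothness, nondegeneracy and boundedness checked in
Section~\ref{sec:construction}, two differential inequalities near the boundary.
They say that a diagonal entry and the determinant of the complex Hessian of
$|g|^2\eta^\circ$ in the variables $z_2,z_3$ are nonnegative. We have shown that
this matrix is positive semidefinite, so $\cW_\eta\in\mathscr{C}_\mu$
whenever~\eqref{eq:threshold} holds. We do not claim that the
bounds~\eqref{eq:threshold} are optimal.

Since no determinant occurs in the proof, the dimension plays no role in it. For
any $n\geq2$, take $L=\log|z_2\cdots z_n|^2$,
$\sigma_\pm(t)=\sum_{j=2}^ne^{\pm t_j}$ and
$A_\pm>B_\pm\geq\sqrt{(n-1)e^\mu}$. With $\sigma_\pm(0)=n-1$ in place of
$\sigma_\pm(0)=2$, the same arguments prove Theorem~\ref{thm:main} in $\bbC^n$,
with the same bounds~\eqref{eq:threshold}.

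\end{document}
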